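\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}
\newtheorem{proposition}{Proposition}

\title{Physical-Layer Network Coding in the Wideband Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the tradeoff between rate and bandwidth when two users exchange messages through a Gaussian relay. At a signal-to-noise ratio $p$, decoding both messages at the relay gives each user the rate $\frac14\ln(1+2p)$. This rate has wideband slope $1$, whereas the cut-set bound has slope $2$. We determine the optimal slope for relays that decode the sum of the two codewords, as in compute-and-forward: over all codebooks, the largest rate is $\frac14\ln(1+2p)+O(p^3)$. Thus, the slope is exactly $1$, and lattice codes have no second-order advantage over time division. The slope is the same if the relay only estimates the sum with mean-square error $o(p^2)$. For other relays, we do not obtain the exact slope, but we show that the cut-set slope cannot be achieved. The slope is at most $3/2$ whatever function the relay decodes, and at most $8/5$ for every two-phase scheme.
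\end{abstract}

\section{Introduction}\label{sec: intro}

A wireless channel adds the signals that are transmitted at the same time. Physical-layer network coding \cite{zll06} makes use of this fact. If two users wish to exchange messages through a relay, the relay does not need either message. It can decode and forward the sum, and each user can then remove its own contribution. It is therefore important to know how much faster a sum can be decoded than its two summands.

When the signal-to-noise ratio (SNR) $p$ is large, the gain is a factor of two. Joint decoding of the two messages supports $\frac14\ln(1+2p)$ nats per user and per real dimension. Wilson, Narayanan, Pfister and Sprintson \cite{wnps10} showed that lattice codes support $\frac12\ln(\frac12+p)$, which approaches the cut-set bound $\frac12\ln(1+p)$. Their result was extended to unequal powers in \cite{ncl10}, and a general theory of compute-and-forward was developed in \cite{ng11}. These papers leave open whether a better code or a better decoder can close the gap to the cut-set bound.

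In the wideband regime, $p$ is small and the lattice rate is negative. Joint decoding, on the other hand, agrees with the cut-set bound to first order in $p$. As Verd\'u \cite{ver02} has shown, first-order agreement says nothing about the bandwidth that a scheme needs. This is governed by the second-order term, or equivalently by the {\em wideband slope}; see \cite{ctv04} for multiple-access and broadcast channels. The slopes of joint decoding and of the cut-set bound differ by a factor of two. Thus, the known bounds allow the possibility that physical-layer network coding saves half of the bandwidth at low SNR, just as it does at high SNR. For one-way relay channels, converses stronger than the cut-set bound were obtained in \cite{wbo19,egn22}. For the present problem, we are not aware of a converse that improves on the cut-set slope.

We settle the question for relays that decode the sum of the codewords: there is no saving at all. No structure is imposed on the codebooks, and the signaling may be arbitrarily peaky. For all other relays, we prove that the cut-set slope is not achievable, although a gap remains between our bounds and the slope of joint decoding.

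The proofs rest on a simple observation. A good code can be decoded in {\em any} standard Gaussian noise that is independent of its message. We are free to construct this noise, and we construct it so that it is strongly correlated with the codeword of the other user. The construction is the innovations process of filtering theory \cite{kai68}, which has also been used to prove Gaussian functional inequalities \cite{leh13}. The closest earlier idea that we know is due to Polyanskiy and Wu \cite{pw16}, who couple a noisy codeword to a Gaussian vector in a converse for the interference channel. Their estimate loses the square root of a divergence. A slope calculation requires a loss that is linear in the divergence, with the right constant.

The remainder of the paper has five parts. Section~\ref{sec: model} sets up the problem, and Section~\ref{sec: main results} states and discusses the results. Sections~\ref{sec: sum proof} and \ref{sec: general proof} contain the proofs, and Section~\ref{sec: conclusions} concludes.

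\section{Channel model and problem formulation}\label{sec: model}

In this section, we define three classes of relays and the quantity by which we compare them.

\subsection{The two-way relay channel}

User $k\in\{1,2\}$ has a message $W_k$, uniformly distributed on a set of size $e^{nr_k}$. The two messages are independent, and we write $W=(W_1,W_2)$. User $k$ transmits $X_k=x_k(W_k)\in\mathbb R^n$, where $\|x_k(w)\|^2\le np_k$ for every $w$. The relay receives
\begin{equation}\label{eq: channel}
Y=S+Z,\qquad S=X_1+X_2,
\end{equation}
where $Z\sim{\mathcal N}(0,I_n)$ is independent of $W$. We denote the total SNR by $q=p_1+p_2$.

We use the two-phase protocol of \cite{wnps10}, in which the users hear nothing while they transmit. In the second phase, the relay sends a vector $X_R\in\mathbb R^n$ that depends on $Y$. Each user receives $X_R$ in independent standard Gaussian noise, and estimates the message of the other user with the help of its own.

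\begin{define}\label{def: rates}
Let $p_1=p_2=p$. Each of the following quantities is the supremum of the common rates $r_1=r_2=r$ at which the stated task can be performed with average error probability tending to zero as $n\rightarrow\infty$.
\begin{itemize}
\item[1.] $c_{sum}(p)$: the encoders are one-to-one, and the relay decodes $S$.
\item[2.] $c_{fun}(p)$: the relay decodes some function $f(W_1,W_2)$ that is one-to-one in each argument when the other argument is fixed.
\item[3.] $c_{ex}(p)$: both users decode after the second phase, where $\|X_R\|^2\le np$ and the relay is otherwise arbitrary. \hfill $\diamond$
\end{itemize}
\end{define}

The first class contains joint decoding, the minimum-angle decoder of \cite{wnps10}, and nested lattice schemes, in which the real sum can be recovered from the modulo sum \cite{naz12}. It also contains all time-sharing combinations of these schemes. The second class contains the first one, as well as the computation of $W_1+W_2$ in any finite group. The third quantity is the exchange capacity of \cite{wnps10}. Joint decoding and the cut-set bound show that each of the three satisfies
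\begin{equation}\label{eq: known}
\frac14\ln(1+2p)\le c(p)\le\frac12\ln(1+p).
\end{equation}

\subsection{The wideband slope}

Suppose that each user has power $P$, the one-sided noise density is $1$, and the bandwidth is $B$. Then $p=P/B$, and the rate in nats per second is $R(1/B)=2B\,c(P/B)$. By (\ref{eq: known}), $R(0)=P$ in all three cases. In our notation, the wideband slope of \cite{ver02} is
\begin{equation}\label{eq: slope}
{\mathcal S}_0=\limsup_{p\rightarrow0}\frac{p^2}{p-2c(p)}.
\end{equation}
When the limit exists, $\dot R(0)=-P^2/{\mathcal S}_0$. Hence, the bandwidth needed to come within a given small distance of $R(0)$ is inversely proportional to ${\mathcal S}_0$. The bounds in (\ref{eq: known}) give only $1\le{\mathcal S}_0\le2$. Our goal is to locate ${\mathcal S}_0$ in this interval.

\section{Main results}\label{sec: main results}

We first treat relays that can recover the sum, and then turn to general relays. The proofs are deferred to Sections~\ref{sec: sum proof} and \ref{sec: general proof}.

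\subsection{Relays that recover the sum}

Our first result uses only one property of the codes.

\begin{define}\label{def: admissible}
A sequence of code pairs, with rates converging to $(r_1,r_2)$, is {\em admissible} if
\begin{equation}\label{eq: admissible}
H(W_k|X_k+Z)\le n\epsilon_n,\qquad k=1,2,
\end{equation}
for some $\epsilon_n\rightarrow0$. \hfill $\diamond$
\end{define}

Every reliable scheme is admissible. Indeed, $H(W_1|X_1+Z)=H(W_1|Y,W_2)$, and in each task of Definition~\ref{def: rates}, $W_1$ can be estimated reliably from $(Y,W_2)$. Fano's inequality then gives (\ref{eq: admissible}).

\begin{theorem}\label{thm: mmse}
Consider an admissible sequence of codes for the channel (\ref{eq: channel}), and suppose that
$$
\limsup_{n\rightarrow\infty}\frac1nE\|S-E[S|Y]\|^2\le v.
$$
Then, for all $p_1,p_2>0$,
\begin{equation}\label{eq: main}
r_1+r_2\le\frac12\ln(1+q)+2q^3+2q\sqrt v.
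\end{equation}
\hfill $\diamond$
\end{theorem}

{\bf Remarks:} The first term in (\ref{eq: main}) is the sum capacity of the multiple-access channel. Admissibility also implies $r_k\le\frac12\ln(1+p_k)$. Thus, when $v=o(q^2)$, the rate pair lies within $o(q^2)$ of the multiple-access capacity region, whatever the ratio of the two powers. Nothing is assumed about the second phase, which could even be noiseless.

Theorem~\ref{thm: mmse} determines the wideband behavior of the first class.

\begin{theorem}\label{thm: sum}
For every $p>0$,
$$
\frac14\ln(1+2p)\le c_{sum}(p)\le\frac14\ln(1+2p)+8p^3.
$$
In particular, ${\mathcal S}_0=1$ and $\dot R(0)=-P^2$. \hfill $\diamond$
\end{theorem}

\subsection{General relays}

A relay might decode a function of the messages while remaining uncertain about $S$, or it might decode nothing. The next two theorems cover these cases.

\begin{theorem}\label{thm: fun}
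For every $p>0$,
$$
c_{fun}(p)\le\frac16\left[\ln(1+2p)+p\right].
$$
The right side is $\frac p2-\frac{p^2}{3}+O(p^3)$, and therefore $1\le{\mathcal S}_0\le\frac32$. \hfill $\diamond$
\end{theorem}

\begin{theorem}\label{thm: ex}
For every $p>0$,
$$
c_{ex}(p)\le\frac18\left[\ln(1+2p)+\ln(1+p)+p\right].
$$
The right side is $\frac p2-\frac{5p^2}{16}+O(p^3)$, and therefore $1\le{\mathcal S}_0\le\frac85$. \hfill $\diamond$
\end{theorem}

\subsection{Implications and discussion}

A relay can decode $S$ at rates beyond the multiple-access capacity only if many pairs of codewords have the same sum. At high SNR, lattices provide such coincidences at little cost. Theorem~\ref{thm: sum} says that at low SNR their cost cancels their benefit, up to a term of third order. The rate $\frac14\ln(1+2p)$ is also achieved when the users take turns and transmit with power $2p$. Hence, for equal powers, time division is second-order optimal among all schemes that decode the sum.

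Theorems~\ref{thm: fun} and \ref{thm: ex} show that the cut-set bound is too optimistic for every relay. Compared with the bandwidth that it predicts, a relay that decodes the sum needs exactly twice as much. A relay that decodes another function needs at least $4/3$ as much, and an arbitrary relay needs at least $5/4$ as much. We do not claim that the last two factors are the best possible.

\section{Proof of Theorem~\ref{thm: mmse} and Theorem~\ref{thm: sum}}\label{sec: sum proof}

The proof has three steps.
\begin{itemize}
\item[1.] We couple an arbitrary signal to a standard Gaussian vector, with a correlation equal to twice the mutual information that the signal carries.
\item[2.] We use this Gaussian vector as the noise for user 1. This bounds the equivocation that any interfering signal can cause, in terms of the energy that the signal wastes.
\item[3.] We apply the bound to the sum of $X_2$ and an independent copy of $X_1$. The equivocation then appears on both sides of the inequality and cancels.
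\end{itemize}

Subtracting its mean from each $X_k$ changes neither the information quantities nor the estimation error. Thus, in this section and the next, we assume
\begin{equation}\label{eq: centered}
E[X_k]=0,\qquad E\|X_k\|^2\le np_k,\qquad E\langle X_1,X_2\rangle=0.
\end{equation}
We denote the loss in sum rate relative to infinite bandwidth by
\begin{equation}\label{eq: def d}
d=\frac q2-r_1-r_2.
\end{equation}

\subsection{A Gaussian vector correlated with a signal}

Let $A$ and $V$ be random variables with finitely many values, and let $X\in\mathbb R^n$ be a function of $V$. Let $(Z_t)_{0\le t\le1}$ be a standard Brownian motion in $\mathbb R^n$, independent of $(A,V)$. Define
\begin{equation}\label{eq: def G}
U_t=tX+Z_t,\qquad \hat X_t=E[X\,|\,A,(U_s)_{s\le t}],\qquad G=U_1-\int_0^1\hat X_t\,dt.
\end{equation}

\begin{lemma}\label{lem: coupling}
The vector $G$ is ${\mathcal N}(0,I_n)$ and is independent of $A$. With $J=I(V;X+Z_1|A)$, we have
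$$
E\langle G,X\rangle=2J,\qquad E\langle G,Z_1\rangle\ge n-J.
$$
\end{lemma}
Proof: See Appendix~\ref{sec: innovations}. \hfill $\diamond$

\subsection{The equivocation caused by an interferer}

We write $x_+=\max(x,0)$.

\begin{lemma}\label{lem: interferer}
Assume that $H(W_1|X_1+Z)\le n\epsilon$. Let $\Xi\in\mathbb R^n$ take finitely many values, be independent of $W_1$, and satisfy $E\|\Xi\|^2\le n\gamma$. Put
$$
D=\frac\gamma2-\frac1nI(\Xi;\Xi+Z).
$$
For $\lambda>0$, let $a=\lambda/(1+\lambda)$, and let $N\sim{\mathcal N}(0,aI_n)$ be independent of $(W_1,\Xi)$. Then
\begin{equation}\label{eq: interferer}
\frac1nH(W_1|X_1+\Xi+N)\le(1+\lambda)D-\frac14\bigl(\gamma-2(2+\lambda)D\bigr)_+^2+\epsilon.
\end{equation}
\end{lemma}
Proof: Write $i=\frac1nI(\Xi;\Xi+Z)$. Construct $G$ by (\ref{eq: def G}) with $V=X=\Xi$ and with $A$ constant, using a Brownian motion that is independent of $(W_1,\Xi)$. We may realize $N$ as
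$$
N=aZ_1+\sqrt{a(1-a)}\,Z',
$$
where $Z'$ is a further independent standard Gaussian vector. Then $Z_1-N\sim{\mathcal N}(0,(1-a)I_n)$ is independent of $(\Xi,N)$. Let $\Theta=\Xi+N$. The pair $(\Theta,G)$ is independent of $W_1$.

Since $G$ is standard Gaussian, $H(W_1|X_1+G)\le n\epsilon$. Further, $X_1+G$ is the sum of $X_1+\Theta$ and $G-\Theta$. Therefore,
\begin{align}
H(W_1|X_1+\Theta)-n\epsilon
&\le I(W_1;G-\Theta\,|\,X_1+\Theta)\nonumber\\
&\le I(W_1,\Theta;G-\Theta)\nonumber\\
&=I(\Theta;G-\Theta)\nonumber\\
&=h(G-\Theta)-h(G)+I(\Theta;G).\label{eq: chain}
\end{align}

We first bound the last term. The vector $G$ is a function of $U_1$ and of the bridge $U_t-tU_1=Z_t-tZ_1$. The bridge is independent of $(\Xi,Z_1,Z')$, and hence of $(\Theta,U_1)$. Thus,
\begin{equation}\label{eq: info}
I(\Theta;G)\le I(\Theta;U_1)=h(U_1)-h(Z_1-N)=ni-\frac n2\ln(1-a).
\end{equation}
Next, Lemma~\ref{lem: coupling} gives $E\langle G,\Xi\rangle=2ni$ and $E\langle G,N\rangle\ge na(1-i)$. It follows that
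\begin{align*}
\frac1nE\|G-\Theta\|^2&\le1+\gamma+a-4i-2a(1-i)\\
&=(1-a)(1-2i)+2D\\
&=(1-a)(1-x),
\end{align*}
where
$$
x=2i-2(1+\lambda)D=\gamma-2(2+\lambda)D.
$$
Here $x<1$, because (\ref{eq: info}) rules out $G=\Theta$. The Gaussian distribution has the largest entropy for a given second moment, so
$$
h(G-\Theta)-h(G)\le\frac n2\ln\bigl[(1-a)(1-x)\bigr].
$$
Substituting this bound and (\ref{eq: info}) in (\ref{eq: chain}), we obtain
$$
\frac1nH(W_1|X_1+\Theta)-\epsilon\le i+\frac12\ln(1-x)\le i-\frac x2-\frac{x_+^2}{4}.
$$
Since $i-x/2=(1+\lambda)D$, this is (\ref{eq: interferer}). \hfill $\diamond$

\subsection{The bound on the sum rate}

We now prove Theorem~\ref{thm: mmse}. In this subsection, $d$ refers to the limiting rates. Admissibility gives $d\ge0$. Since $\frac12\ln(1+q)\ge\frac q2-\frac{q^2}{4}$, it suffices to show that
\begin{equation}\label{eq: goal}
d\ge\frac{q^2}{4}-2q^3-2q\sqrt v.
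\end{equation}
This is immediate if $d\ge q^2/4$ or $v\ge q^2/16$. The case $v=0$ follows from the case $v>0$ by taking a limit. Thus, we assume $d<q^2/4$ and $0<v<q^2/16$, and we choose
$$
\lambda=\frac{\sqrt v}{q}<\frac14.
$$
Let $a$ and $N$ be as in Lemma~\ref{lem: interferer}. By passing to a subsequence, we may assume that the limits
$$
\Delta=\lim_{n\rightarrow\infty}\frac1nH(W|Y),\qquad
\Delta_\lambda=\lim_{n\rightarrow\infty}\frac1nH(W|S+N)
$$
exist. The observation $S+N$ has SNR parameter $1/a=1+1/\lambda$, while $Y$ has parameter $1$. The mean-square error does not increase with this parameter. Hence, the identity (\ref{eq: immse}) of Appendix~\ref{sec: innovations} gives
\begin{equation}\label{eq: two deltas}
\Delta-\Delta_\lambda\le\frac{v}{2\lambda}=\frac{q\sqrt v}{2}.
\end{equation}
Since $a<1$, we also have $H(W_2|W_1,S+N)=H(W_2|X_2+N)\le n\epsilon_n$, and the same holds with the users interchanged. Consequently,
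$$
\Delta_\lambda=\lim_{n\rightarrow\infty}\frac1nH(W_k|S+N),\qquad k=1,2.
$$

We first obtain a rough bound on $\Delta$. Lemma~\ref{lem: interferer} with $\Xi=X_2$ and $\gamma=p_2$ gives $\Delta_\lambda\le(1+\lambda)(p_2/2-r_2)$. Interchanging the users and averaging, we find $\Delta_\lambda\le(1+\lambda)d/2$. Together with (\ref{eq: two deltas}), this yields
\begin{equation}\label{eq: rough}
d+\Delta\le\frac{13}{8}d+\frac{q^2}{8}\le\frac34q^2.
\end{equation}

Now let $\tilde X_1$ be a copy of $X_1$ that is independent of everything else, and take $\Xi=\tilde X_1+X_2$ and $\gamma=q$. This interferer is independent of $W_1$ and has the distribution of $S$. Since $I(S;Y)=H(W)-H(W|Y)$, the quantity $D$ of Lemma~\ref{lem: interferer} converges to $d+\Delta$. Adding $\tilde X_1$ to the observation cannot reduce the equivocation, that is,
$$
H(W_1|S+N)\le H(W_1|X_1+\Xi+N).
$$
Lemma~\ref{lem: interferer} therefore gives
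\begin{align*}
\Delta_\lambda&\le(1+\lambda)(d+\Delta)-\frac14\bigl(q-2(2+\lambda)(d+\Delta)\bigr)_+^2\\
&\le(1+\lambda)(d+\Delta)-\frac{q^2}{4}+(2+\lambda)q(d+\Delta),
\end{align*}
where we used $(q-y)_+^2\ge q^2-2qy$. Rearranging, and applying (\ref{eq: two deltas}) and (\ref{eq: rough}), we have
\begin{align*}
d&\ge\frac{q^2}{4}-(\Delta-\Delta_\lambda)-\bigl[\lambda+(2+\lambda)q\bigr](d+\Delta)\\
&\ge\frac{q^2}{4}-\frac12q\sqrt v-\frac34q\sqrt v-\frac{27}{16}q^3.
\end{align*}
This proves (\ref{eq: goal}), and hence Theorem~\ref{thm: mmse}. \hfill $\diamond$

\subsection{Decoding the sum}

Suppose that the relay decodes $S$ with error probability $\eta_n\rightarrow0$. We may assume that its estimate is always a possible value of $S$. By the energy constraint on the codewords, two such values are at squared distance at most $8nq$. Thus, $E\|S-E[S|Y]\|^2\le8nq\eta_n$, and Theorem~\ref{thm: mmse} applies with $v=0$. Taking $q=2p$ and $r_1=r_2$, we obtain the upper bound of Theorem~\ref{thm: sum}. The lower bound is contained in (\ref{eq: known}). The two bounds give $c_{sum}(p)=\frac p2-\frac{p^2}{2}+O(p^3)$, and the slope follows from (\ref{eq: slope}). \hfill $\diamond$

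\section{Proof of Theorem~\ref{thm: fun} and Theorem~\ref{thm: ex}}\label{sec: general proof}

In this section, we have no control of the estimation error for $S$. Instead, we compare the transmitted pair with a second pair drawn from the posterior distribution at the relay. The distance between the two sums enters both an upper bound and a lower bound, and cancels.

\subsection{Distances between decodable codes}

\begin{lemma}\label{lem: distance}
Let $A$ and $V$ take finitely many values and have an arbitrary joint distribution. Let $X_A,X_V\in\mathbb R^n$ be functions of $A$ and of $V$, respectively, such that $H(A|X_A+Z)\le n\epsilon$ and $H(V|X_V+Z)\le n\epsilon$. Then
$$
H(A|V)+H(V|A)\le\frac12E\|X_A-X_V\|^2+3n\epsilon.
$$
\end{lemma}
Proof: Construct $G$ by (\ref{eq: def G}) with $X=X_V$. By Lemma~\ref{lem: coupling}, $E\langle G,X_A\rangle=0$ and
$$
E\langle G,X_V\rangle=2I(V;X_V+Z|A)\ge2H(V|A)-2n\epsilon.
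$$
Since $G$ is standard Gaussian and independent of $A$,
$$
h(X_A+G)-h(G)=I(A;X_A+G)\ge H(A)-n\epsilon.
$$
On the other hand, the Gaussian bound on entropy and the inequality $\ln t\le t-1$ give
\begin{align*}
h(X_A+G)-h(G)&\le H(V)+h(X_A-X_V+G)-h(G)\\
&\le H(V)+\frac12\left(E\|X_A-X_V+G\|^2-n\right)\\
&\le H(V)+\frac12E\|X_A-X_V\|^2-2H(V|A)+2n\epsilon.
\end{align*}
The lemma follows because $H(A)-H(V)=H(A|V)-H(V|A)$. \hfill $\diamond$

\subsection{The equivocation at the relay}

\begin{proposition}\label{prop: equivocation}
Let $W-Y-F$ be a Markov chain such that
\begin{equation}\label{eq: F}
H(W_1|F,W_2)\le n\epsilon,\qquad H(W_2|F,W_1)\le n\epsilon.
\end{equation}
Then
$$
H(W|Y)\le\frac{nd}{2}+I(Y;F|W)+4n\epsilon.
$$
\end{proposition}
Proof: By data processing, (\ref{eq: F}) implies $H(W_k|X_k+Z)\le n\epsilon$ for $k=1,2$. Given $Y$, draw $W'=(W_1',W_2')$ from the conditional distribution of $W$, independently of $(W,F)$. Then $(W',Y,F)$ has the distribution of $(W,Y,F)$. Put
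$$
X_k'=x_k(W_k'),\qquad \delta_k=X_k'-X_k,\qquad \delta=\delta_1+\delta_2.
$$
We will bound $H(W'|W)$ from both sides.

The vector $Z-\delta=Y-X_1'-X_2'$ has the distribution of $Z$. Comparing second moments, we get $E\langle Z,\delta\rangle=\frac12E\|\delta\|^2$. Since $\delta$ is a function of $(W,W')$,
$$
h(Z|W,W')\le h\left(Z-\frac\delta2\right)
\le h(Z)+\frac12\left(E\left\|Z-\frac\delta2\right\|^2-n\right)
=h(Z)-\frac18E\|\delta\|^2.
$$
Further, $H(W'|Y,W)=H(W|Y)$ and $I(W';Y|W)=h(Z)-h(Z|W,W')$. Thus,
\begin{equation}\label{eq: lower}
H(W'|W)\ge H(W|Y)+\frac18E\|\delta\|^2.
\end{equation}

For the upper bound, write $H(W'|W)=H(W_1'|W)+H(W_2'|W,W_1')$. Since $W_1$ and $W_2$ are independent,
\begin{equation}\label{eq: first}
H(W_1'|W)=H(W_1'|W_1)-I(W_1,W_1';W_2)\le H(W_1'|W_1)-I(W_1';W_2).
\end{equation}
The second term satisfies
\begin{equation}\label{eq: second}
H(W_2'|W,W_1')\le H(W_2'|F,W_1')+I(W';F|W)\le n\epsilon+I(Y;F|W).
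\end{equation}
Now we apply Lemma~\ref{lem: distance} twice. The variables $W_1$ and $W_1'$ have the same entropy, so the lemma gives
\begin{equation}\label{eq: same code}
2H(W_1'|W_1)\le\frac12E\|\delta_1\|^2+3n\epsilon.
\end{equation}
For the pair $(W_1',W_2)$, it gives
$$
n(r_1+r_2)-2I(W_1';W_2)\le\frac{nq}{2}-E\langle X_1',X_2\rangle+3n\epsilon,
$$
or equivalently,
\begin{equation}\label{eq: two codes}
-2I(W_1';W_2)\le nd-E\langle X_1',X_2\rangle+3n\epsilon.
\end{equation}
Combining (\ref{eq: first})--(\ref{eq: two codes}), we have
$$
2H(W'|W)\le\frac12E\|\delta_1\|^2-E\langle X_1',X_2\rangle+nd+2I(Y;F|W)+8n\epsilon.
$$
The same inequality holds with the users interchanged. By (\ref{eq: centered}), both $E\langle X_1,X_2\rangle$ and $E\langle X_1',X_2'\rangle$ vanish, and hence
$$
E\langle\delta_1,\delta_2\rangle=-E\langle X_1',X_2\rangle-E\langle X_2',X_1\rangle.
$$
Adding the two inequalities and dividing by $4$, we obtain
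$$
H(W'|W)\le\frac18E\|\delta\|^2+\frac{nd}{2}+I(Y;F|W)+4n\epsilon.
$$
A comparison with (\ref{eq: lower}) completes the proof. \hfill $\diamond$

\subsection{The two rate bounds}

Let $p_1=p_2=p$ and $r_1=r_2=r$, so that $d=p-2r$. Since $2nr=I(W;Y)+H(W|Y)$ and $I(W;Y)\le\frac n2\ln(1+2p)$, Proposition~\ref{prop: equivocation} gives
\begin{equation}\label{eq: three r}
3r\le\frac12\ln(1+2p)+\frac p2+\frac1nI(Y;F|W)+4\epsilon.
\end{equation}

For Theorem~\ref{thm: fun}, let $F$ be the relay's estimate of $f(W_1,W_2)$, taken in the range of $f$. This range has at most $e^{2nr}$ elements. Either message is determined by the value of $f$ and the other message. Therefore, Fano's inequality gives (\ref{eq: F}) with $\epsilon\rightarrow0$, and also $I(Y;F|W)\le H(F|W)=o(n)$. Letting $n\rightarrow\infty$ in (\ref{eq: three r}) proves the theorem.

For Theorem~\ref{thm: ex}, let $F=X_R+Z_R$, where $Z_R$ is independent standard Gaussian noise. The signal received by either user has the same joint distribution with $W$ as $F$ has. Hence, (\ref{eq: F}) again holds with $\epsilon\rightarrow0$. Moreover,
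$$
I(Y;F|W)=I(Y;F)-I(W;F)\le\frac n2\ln(1+p)-nr+n\epsilon,
$$
where we used the power constraint of the relay and $I(W;F)\ge I(W_1;F|W_2)$. Substituting in (\ref{eq: three r}) and letting $n\rightarrow\infty$, we get
$$
4r\le\frac12\ln(1+2p)+\frac12\ln(1+p)+\frac p2.
$$
The bounds on the slopes follow from (\ref{eq: known}) and (\ref{eq: slope}). \hfill $\diamond$

\section{Conclusions}\label{sec: conclusions}

We have determined the wideband slope of the Gaussian two-way relay channel when the relay decodes the sum of the codewords. It equals the slope of joint decoding and is half the slope of the cut-set bound. The conclusion holds for arbitrary codebooks, and it extends to unequal powers and to relays that only estimate the sum accurately. Thus, the factor of two that compute-and-forward gains at high SNR has no counterpart in the wideband regime.

For general relays, we have shown that the cut-set slope cannot be reached, but we have not found the exact slope. It lies in $[1,3/2]$ when the relay decodes a function of the messages, and in $[1,8/5]$ for the exchange capacity. By Theorem~\ref{thm: mmse}, a family of schemes with slope larger than $1$ would have to leave the relay with a mean-square error for the sum that is not $o(p^2)$. We do not know whether such schemes exist. Our results also do not cover full-duplex users who adapt their inputs to what they hear from the relay.

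\appendix

\section{Proof of Lemma~\ref{lem: coupling}}\label{sec: innovations}

We use two classical results. Let $X$ be a bounded random vector in $\mathbb R^n$, and let $U_t=tX+Z_t$, where $(Z_t)_{t\ge0}$ is an independent standard Brownian motion. Let $\hat X_t=E[X\,|\,(U_s)_{s\le t}]$, which equals $E[X|U_t]$.
\begin{itemize}
\item[1.] The innovations process $U_t-\int_0^t\hat X_s\,ds$ is a standard Brownian motion \cite{kai68,ls01}.
\item[2.] The error $m(t)=E\|X-\hat X_t\|^2$ is nonincreasing, and \cite{dun70,gsv05}
\begin{equation}\label{eq: immse}
I(X;\sqrt t\,X+Z)=\frac12\int_0^tm(s)\,ds.
\end{equation}
\end{itemize}

We apply these results conditionally on each value of $A$. By the first, the conditional distribution of $G$ is always ${\mathcal N}(0,I_n)$. Hence, $G$ is standard Gaussian and independent of $A$. Now let $m(t)$ denote the error averaged over $A$. It is nonincreasing, and $\int_0^1m(t)\,dt=2J$ by (\ref{eq: immse}). We have
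$$
G=Z_1+\int_0^1(X-\hat X_t)\,dt.
$$
Since $Z_1$ is independent of $X$ and $E\langle X-\hat X_t,X\rangle=m(t)$, it follows that $E\langle G,X\rangle=2J$.

The increment $Z_1-Z_t$ is independent of $X-\hat X_t$, and $X-\hat X_t$ is orthogonal to $U_t$. Therefore,
$$
E\langle X-\hat X_t,Z_1\rangle=E\langle X-\hat X_t,U_t-tX\rangle=-t\,m(t).
$$
Since $m$ is nonincreasing, $\int_0^1t\,m(t)\,dt\le\frac12\int_0^1m(t)\,dt=J$. Thus, $E\langle G,Z_1\rangle\ge n-J$. \hfill $\diamond$

\begin{thebibliography}{99}

\bibitem{ctv04} G.~Caire, D.~Tuninetti, and S.~Verd\'u. Suboptimality of TDMA in the low-power regime. {\em IEEE Trans. Inform. Theory}, 50(4), 2004.

\bibitem{dun70} T.~E. Duncan. On the calculation of mutual information. {\em SIAM J. Appl. Math.}, 19(1), 1970.

\bibitem{egn22} A.~El~Gamal, A.~Gohari, and C.~Nair. A strengthened cutset upper bound on the capacity of the relay channel and applications. {\em IEEE Trans. Inform. Theory}, 68(8), 2022.

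\bibitem{gsv05} D.~Guo, S.~Shamai, and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. {\em IEEE Trans. Inform. Theory}, 51(4), 2005.

\bibitem{kai68} T.~Kailath. An innovations approach to least-squares estimation, Part I: Linear filtering in additive white noise. {\em IEEE Trans. Automat. Control}, 13(6), 1968.

\bibitem{leh13} J.~Lehec. Representation formula for the entropy and functional inequalities. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 49(3), 2013.

\bibitem{ls01} R.~S. Liptser and A.~N. Shiryaev. {\em Statistics of Random Processes I: General Theory}, Chapter~7. Springer, second edition, 2001.

\bibitem{ncl10} W.~Nam, S.-Y. Chung, and Y.~H. Lee. Capacity of the Gaussian two-way relay channel to within 1/2 bit. {\em IEEE Trans. Inform. Theory}, 56(11), 2010.

\bibitem{naz12} B.~Nazer. Successive compute-and-forward. In {\em Proc. International Zurich Seminar on Communications}, 2012.

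\bibitem{ng11} B.~Nazer and M.~Gastpar. Compute-and-forward: Harnessing interference through structured codes. {\em IEEE Trans. Inform. Theory}, 57(10), 2011.

\bibitem{pw16} Y.~Polyanskiy and Y.~Wu. Wasserstein continuity of entropy and outer bounds for interference channels. {\em IEEE Trans. Inform. Theory}, 62(7), 2016.

\bibitem{ver02} S.~Verd\'u. Spectral efficiency in the wideband regime. {\em IEEE Trans. Inform. Theory}, 48(6), 2002.

\bibitem{wnps10} M.~P. Wilson, K.~Narayanan, H.~D. Pfister, and A.~Sprintson. Joint physical layer coding and network coding for bidirectional relaying. {\em IEEE Trans. Inform. Theory}, 56(11), 2010.

\bibitem{wbo19} X.~Wu, L.~P. Barnes, and A.~\"Ozg\"ur. ``The capacity of the relay channel'': Solution to Cover's problem in the Gaussian case. {\em IEEE Trans. Inform. Theory}, 65(1), 2019.

\bibitem{zll06} S.~Zhang, S.~C. Liew, and P.~P. Lam. Hot topic: Physical-layer network coding. In {\em Proc. ACM MobiCom}, 2006.

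\end{thebibliography}

\end{document}
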